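\documentclass[a4paper,12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Obstructions to modular domination via linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Sutner, every graph has a vertex set meeting each closed
neighborhood in an odd number of vertices. We show that for every odd
$k\ge3$ there is a graph in which every vertex set, and even every
weighting by elements of $\Z_k$, has sum $0$ modulo $k$ on some closed
neighborhood. This settles a problem of Caro and Jacobson and of Yuster
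in the negative. In fact, the sum can be forced to vanish on a
$1/k-o(1)$ proportion of the closed neighborhoods, which is best
possible. We obtain the corresponding sharp bound for every set of
allowed sums in every finite abelian group. We also show that non-$z$
(mod $p$) dominating sets need not exist, for any odd prime $p$ and any
residue $z$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges, and
$N[v]$ denotes the closed neighborhood of a vertex $v$. The following
well-known result of Sutner~\cite{Sut} underlies the game Lights Out.
It can also be derived from Gallai's theorem on partitions into even
subgraphs; see \cite{Car} and \cite[Problem~5.17]{Lov}.

\begin{theorem}[Sutner's Theorem]\label{thm:sutner}
Every graph $G$ has a set $D\subseteq V(G)$ such that $|N[v]\cap D|$ is
odd for all $v\in V(G)$.
\end{theorem}

It is natural to look for a version of this theorem for other moduli.
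Given integers $k\ge2$ and $0\le z<k$, a dominating set $D$ is a
\emph{non-$z$ (mod $k$) dominating set} if
$|N[v]\cap D|\not\equiv z\pmod k$ for every vertex $v$. A single vertex
has no such set when $z=1$, whereas Theorem~\ref{thm:sutner} provides
one in every graph when $k$ and $z$ are both even. Caro and
Jacobson~\cite{CJ} studied whether these sets exist in all graphs
whenever $z\ne1$. They proved existence for trees and, under
restrictions on $k$ and $z$, for unicyclic graphs, and left the general
problem open.

For the central case $z=0$, Yuster~\cite{Yus} considered a relaxation in
which vertices receive arbitrary weights. For an abelian group $\Gamma$,
a \emph{$\Gamma$-weighting} of $G$ is a map $d:V(G)\to\Gamma$, and its
\emph{closed sum} at $v$ is
\[
   s_d(v):=\sum_{u\in N[v]}d(u).
\]
The question is whether every graph has a $\Z_k$-weighting with no zero
closed sum. Yuster proved this for graphs with at most one cycle. As he
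noted, the statement fails for every odd prime if the edges also carry
integer weights, but for ordinary graphs it was open for every odd
$k\ge3$.

We show that the answer is negative, and that Theorem~\ref{thm:sutner}
accounts for every statement of this kind that holds in all graphs.

\begin{theorem}\label{thm:groups}
For every finite abelian group $\Gamma$ there is a graph $G$ with the
following property: for each $\Gamma$-weighting of $G$, there is some
$c\in\Gamma$ such that all of $c,3c,5c,\dots$ occur as closed sums.

Consequently, for $R\subseteq\Gamma$, every graph has a
$\Gamma$-weighting with all closed sums in $R$ if and only if $R$
contains all odd multiples of some element of $\Gamma$.
\end{theorem}

If $k$ is odd, then $0=kc$ is an odd multiple of each $c\in\Z_k$. Hence
Theorems~\ref{thm:sutner} and~\ref{thm:groups} resolve the case $z=0$,
both for sets and for weightings.

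\begin{corollary}\label{cor:zero}
For every integer $k\ge2$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] every graph has a non-$0$ (mod $k$) dominating set;
\item[\rm(ii)] every graph has a $\Z_k$-weighting with no zero closed sum;
\item[\rm(iii)] $k$ is even.
\end{enumerate}
\end{corollary}

When $z\ne0$, the zero weighting avoids $z$, so a counterexample has to
use domination itself. The same construction handles this for prime
moduli, and thereby answers the question of Caro and Jacobson for every
prime $k$.

\begin{theorem}\label{thm:prime}
For every odd prime $p$ and every $z\in\{0,\dots,p-1\}$, there is a graph
with no non-$z$ (mod $p$) dominating set.
\end{theorem}

Finally, we determine how many closed sums can be guaranteed to lie in a
given set. A coset $C=c+H$ of a subgroup $H\le\Gamma$ is
\emph{symmetric} if $C=-C$, that is, if $2c\in H$. For
$R\subseteq\Gamma$, put
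\[
   \rho(R):=\max\left\{\frac{|C\cap R|}{|C|}:
   C\text{ is a symmetric coset in }\Gamma\right\}.
\]

\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be a finite abelian group and let $R\subseteq\Gamma$.
\begin{enumerate}
\item[\rm(i)] Every graph $G$ has a $\Gamma$-weighting $d$ with
$s_d(v)\in R$ for at least $\rho(R)|V(G)|$ vertices~$v$.
\item[\rm(ii)] For every $\varepsilon>0$, there is a nonempty graph $G$
in which every $\Gamma$-weighting $d$ has $s_d(v)\in R$ for at most
$(\rho(R)+\varepsilon)|V(G)|$ vertices $v$.
\end{enumerate}
\end{theorem}

For odd $k$, the symmetric cosets in $\Z_k$ are the subgroups, so
$\rho(\Z_k\setminus\{0\})=1-1/k$. Thus there are graphs in which every
weighting has closed sum zero at a proportion at least $1/k-\varepsilon$
of the vertices. On these graphs, no weighting is appreciably better
than a random one.

\medskip
\noindent\textbf{Notation.}
We write $[n]:=\{1,\dots,n\}$. From now on, $\Gamma$ is a finite abelian
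group of order $k$, so that $kx=0$ for all $x\in\Gamma$. Our results are
trivial for $k=1$, and we assume $k\ge2$. Integer matrices act on vectors
over $\Gamma$ in the usual way. A hypergraph is \emph{linear} if any two
of its edges share at most one vertex.

\section{Linear hypergraphs and the counterexamples}\label{sec:linear}

Theorems~\ref{thm:groups} and~\ref{thm:prime} come from one construction,
which we now describe. A \emph{template} consists of disjoint finite sets
$F$ and $P$, together with a symmetric $0/1$ matrix $A$ indexed by
$F\cup P$ such that $A(v,v)=1$ for all $v\in F$. The diagonal entries
indexed by $P$ are unrestricted. A \emph{test} on a finite set $I$ is a
map $e:I_e\to P$, where $I_e\subseteq I$, such that
\begin{equation}\label{eq:test}
   \sum_{i\in I_e}A(e(i),e(i))\equiv1\pmod k.
\end{equation}
A set $\cE$ of tests is \emph{linear} if $|I_e\cap I_{e'}|\le1$ for all
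distinct $e,e'\in\cE$. For such a set, let $G(A,\cE)$ be the graph on
$(F\times I)\cup\cE$ with the following edges:
\begin{itemize}
\item $(u,i)$ is adjacent to $(v,i)$ if $u\ne v$ and $A(u,v)=1$;
\item $(v,i)$ is adjacent to $e$ if $i\in I_e$ and $A(v,e(i))=1$;
\item distinct tests $e,e'$ are adjacent if $A(e(i),e'(i))=1$ for some
$i\in I_e\cap I_{e'}$.
\end{itemize}
Given a $\Gamma$-weighting $d$ of this graph and an index $i\in I$,
define $d_i\in\Gamma^{F\cup P}$ by
\[
   d_i(v):=d(v,i)\quad(v\in F),\qquad
   d_i(a):=\sum_{e\in\cE:\ i\in I_e,\ e(i)=a}d(e)\quad(a\in P),
\]
and set $f_i:=Ad_i$. All closed sums can be read from the vectors $f_i$.

\begin{lemma}\label{lem:sums}
For all $v\in F$, $i\in I$ and $e\in\cE$, we have
\[
   s_d(v,i)=f_i(v)\qquad\text{and}\qquad
   s_d(e)=\sum_{j\in I_e}f_j(e(j)).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
The first identity follows from the definitions and $A(v,v)=1$. The
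right-hand side of the second identity equals
\[
   \sum_{j\in I_e}\sum_{v\in F}A(e(j),v)\,d(v,j)
   +\sum_{e'\in\cE}\Bigl(\sum_{j\in I_e\cap I_{e'}}A(e(j),e'(j))\Bigr)d(e').
\]
The first sum is the total weight of the neighbors of $e$ in $F\times I$.
For $e'\ne e$, the coefficient of $d(e')$ has at most one term, by
linearity. It is therefore $1$ if $e'$ is adjacent to $e$, and $0$
otherwise. By~\eqref{eq:test}, the coefficient of $d(e)$ is $1$ modulo
$k$. So the expression equals $s_d(e)$.
\end{proof}

We next place tests inside the edges of a hypergraph of large chromatic
number, a standard device in Ramsey theory. The hypergraph is supplied by
a theorem of Erd\H{o}s and Hajnal.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH}]\label{thm:EH}
For all integers $r\ge2$ and $t\ge1$, there is a finite linear
$r$-uniform hypergraph in which every vertex coloring with $t$ colors has
a monochromatic edge.
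\end{theorem}

Call a vector $m\in\Z^P$ \emph{admissible} if
$\sum_{a\in P}m(a)A(a,a)\equiv1\pmod k$.

\begin{lemma}\label{lem:ramsey}
For every template, there are a finite set $I$ and a linear set $\cE$ of
tests on $I$ with the following property. For each $\Gamma$-weighting $d$
of $G(A,\cE)$, there is an index $i\in I$ such that
$\sum_{a\in P}m(a)f_i(a)$ is a closed sum of $d$ for every admissible $m$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Only the residues of the entries of $m$ modulo $k$ matter, so it is enough
to consider the set $\mathcal M$ of admissible vectors in
$\{0,\dots,k-1\}^P$. Choose an integer $r\ge2$ with
$r\ge\sum_{m\in\mathcal M}\sum_{a\in P}m(a)$. Take a hypergraph from
Theorem~\ref{thm:EH} with this $r$ and $t=k^{|P|}$, and let $I$ be its
vertex set.

Inside each edge $B$, choose tests $e_{B,m}$, for $m\in\mathcal M$, with
pairwise disjoint domains, such that $e_{B,m}$ takes each value $a\in P$
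exactly $m(a)$ times. Admissibility gives~\eqref{eq:test}. The set $\cE$
of all these tests is linear because the hypergraph is linear.

Given $d$, color each $j\in I$ by the restriction of $f_j$ to $P$. Some
edge $B$ is monochromatic; fix $i\in B$. By Lemma~\ref{lem:sums}, the
closed sum at $e_{B,m}$ is $\sum_{a\in P}m(a)f_i(a)$ for every
$m\in\mathcal M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:groups}}]
Consider the template with $F=\varnothing$, $P=[5]$ and
\begin{equation}\label{eq:template}
   A=\begin{pmatrix}
   1&1&0&0&0\\
   1&1&1&0&1\\
   0&1&1&0&0\\
   0&0&0&1&1\\
   0&1&0&1&0
   \end{pmatrix}.
\end{equation}
The fifth row is the sum of the first, third and fourth rows minus the
second. Hence every vector $f=Ax$ with $x\in\Gamma^5$ satisfies
\begin{equation}\label{eq:relation}
   f(5)=f(1)-f(2)+f(3)+f(4).
\end{equation}
Let $G=G(A,\cE)$ be given by Lemma~\ref{lem:ramsey}. Take any
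$\Gamma$-weighting of $G$, let $i$ be the index provided by that lemma,
and write $f=f_i$. For each integer $j$, the vector
$m=(1+j,\,j,\,-j,\,-j,\,j)$ is admissible, since its first four entries
sum to $1$. By~\eqref{eq:relation}, the corresponding closed sum is
\[
   (1+j)f(1)+jf(2)-jf(3)-jf(4)+jf(5)=(2j+1)f(1).
\]
This proves the first assertion, with $c=f(1)$, and also the ``only if''
part of the second.

Conversely, suppose that $R$ contains all odd multiples of $c$. In any
graph, give weight $c$ to the vertices of the set $D$ from
Theorem~\ref{thm:sutner}, and weight $0$ to the others. All closed sums
then lie in $R$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:prime}}]
Let $\Gamma=\Z_p$, and put
\[
   F:=\{v,\ell_1,\dots,\ell_z,w_0,\dots,w_{p-1}\},\qquad
   P:=\{a_1,\dots,a_{p-1},b_1,\dots,b_{p-1},g,h\},
\]
where there are no elements $\ell_j$ if $z=0$. Let the diagonal of $A$ be
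$1$ on $F\cup\{h\}$ and $0$ elsewhere. Let the off-diagonal entries be
$1$ exactly at the unordered pairs
\[
   v\ell_j\ \ (1\le j\le z),\qquad
   va_j,\ a_jb_j\ \ (1\le j\le p-1),
\]
\[
   b_jw_t\ \ (1\le j\le t\le p-1),\qquad
   gw_t\ \ (0\le t\le p-1).
\]
Let $G=G(A,\cE)$ be given by Lemma~\ref{lem:ramsey}, and suppose that $G$
has a non-$z$ (mod $p$) dominating set $D$. Apply the lemma to the
indicator function $d$ of $D$, viewed as a $\Z_p$-weighting. For the
resulting index $i$, write $x=d_i$ and $f=f_i$.

For each $a\in P\setminus\{h\}$ and each integer $j$, the vector with
entry $1$ at $h$, entry $j$ at $a$ and zeros elsewhere is admissible. So
$f(h)+jf(a)$ is a closed sum, and thus differs from $z$. As $p$ is prime,
this forces $f(a)=0$. Taking $a=a_j$, $a=b_j$ and $a=g$ in turn, we get
\begin{equation}\label{eq:forced}
   x(b_j)=-x(v),\qquad
   x(a_j)=-\sum_{t=j}^{p-1}x(w_t),\qquad
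   \sum_{t=0}^{p-1}x(w_t)=0.
\end{equation}
Each of the $p$ values $x(w_t)$ is $0$ or $1$. By the last equation, they
all have the same value, say $y$. Lemma~\ref{lem:sums} and the first
equation now give
\[
   s_d(w_t,i)=y+x(g)+\sum_{j=1}^{t}x(b_j)=y+x(g)-t\,x(v)
   \qquad(0\le t\le p-1).
\]
If $x(v)=1$, these closed sums run through all of $\Z_p$, including $z$.
Hence $(v,i)\notin D$.

The only neighbor of $(\ell_j,i)$ is $(v,i)$. Since $D$ is dominating, it
contains all $z$ vertices $(\ell_j,i)$. By the second equation
in~\eqref{eq:forced},
\[
   s_d(v,i)=z+\sum_{j=1}^{p-1}x(a_j)
   =z-y\sum_{j=1}^{p-1}(p-j)=z-\frac{p(p-1)}2\,y=z
\]
in $\Z_p$, because $p$ is odd. This contradicts the choice of $D$.
\end{proof}

\section{A sharp bound from random tests}\label{sec:random}

For Theorem~\ref{thm:sharp}, we keep the template~\eqref{eq:template} and
choose the tests at random. Fix $R\subseteq\Gamma$ and write
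$\rho=\rho(R)$. Let $\Omega$ be the set of vectors $f\in\Gamma^5$
satisfying~\eqref{eq:relation}, and let $q:=|\Omega|=k^4$.

Let $\mu$ be a probability distribution on $\Omega$. Draw $f$ from $\mu$,
$u$ uniformly from $[4]$, and $\theta$ uniformly from $\{0,1\}$, all
independently. For a positive integer $L$, define
\[
   S_{\mu,L}:=\sum_{j=1}^LX_j+\sum_{j=1}^LY_j,
\]
where each $X_j$ is a copy of $f(u)$, each $Y_j$ is a copy of
$\theta f(5)$, and the $2L$ summands use independent draws. For most
scales $L$, this sum is nearly uniform on a symmetric coset, which leads
to the following estimate.

\begin{lemma}\label{lem:mixing}
For every $\varepsilon\in(0,1)$, there is a finite nonempty set $\cL$ of
integers, each greater than $1$ and congruent to $1$ modulo $k$, such
that every distribution $\mu$ on $\Omega$ satisfies
\[
   \frac1{|\cL|}\sum_{L\in\cL}\PP(S_{\mu,L}\in R)\le\rho+4\varepsilon.
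\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Put $\kappa:=1-\cos(\pi/k)>0$. Two distinct $k$th roots of unity have sum
of modulus at most $2\cos(\pi/k)$. So if a random $k$th root of unity
$\zeta$ takes two distinct values, each with probability at least $\eta$,
then
\begin{equation}\label{eq:root}
   |\E\zeta|\le1-2\kappa\eta.
\end{equation}
Choose $K\ge1$ with $e^{-\kappa K/2}\le\varepsilon/k$. Let $\cL$ consist
of $\lceil q/\varepsilon\rceil$ integers of the required form, each at
least $Kq/\varepsilon$ times the preceding one.

Fix $\mu$. Call $L\in\cL$ \emph{bad} if $\varepsilon/(qL)<\mu(f)<K/L$ for
some $f\in\Omega$. These intervals are disjoint for different $L$, so at
most $q\le\varepsilon|\cL|$ values of $L$ are bad. It is therefore enough
to prove that $\PP(S_{\mu,L}\in R)\le\rho+3\varepsilon$ whenever $L$ is
not bad.

For such an $L$, let $\Omega':=\{f\in\Omega:\mu(f)\ge K/L\}$. Then
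$\mu(\Omega\setminus\Omega')\le\varepsilon/L<1$. In particular, $\Omega'$
is nonempty and $K/L\le1$. With probability at least $1-2\varepsilon$,
all $2L$ vectors drawn from $\mu$ lie in $\Omega'$. We condition on this
event. The summands remain independent, and each draw equals any given
$f\in\Omega'$ with probability at least $K/L$.

Fix $f_0\in\Omega'$ and set $c:=f_0(1)$. Let $H$ be the subgroup
generated by the elements
\[
   f(u)-c\quad\text{and}\quad f(5)\qquad(f\in\Omega',\ u\in[4]).
\]
Reducing~\eqref{eq:relation} modulo $H$ shows that $2c\in H$, so $c+H$ is
a symmetric coset. Since $Lc=c$, we have
\[
   S_{\mu,L}-c=\sum_{j=1}^L(X_j-c)+\sum_{j=1}^LY_j,
\]
and every summand on the right lies in $H$.

Let $\chi$ be a nontrivial character of $H$. It differs from $1$ on one
of the listed generators. If this generator is $f(u)-c$, then
$\chi(X_j-c)$ takes each of the two values $\chi(f(u)-c)$ and
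$\chi(f_0(1)-c)=1$ with probability at least $K/(4L)$. If it is $f(5)$,
then $\chi(Y_j)$ takes each of the two values $\chi(f(5))$ and $1$ with
probability at least $K/(4L)$. In both cases, \eqref{eq:root} and
independence yield
\[
   |\E\chi(S_{\mu,L}-c)|\le\Bigl(1-\frac{\kappa K}{2L}\Bigr)^L
   \le e^{-\kappa K/2}\le\frac{\varepsilon}{k}.
\]
By Fourier inversion on $H$, the sum $S_{\mu,L}$ takes each value in
$c+H$ with conditional probability at most $1/|H|+\varepsilon/k$. So it
lies in $R$ with conditional probability at most $\rho+\varepsilon$.
Removing the conditioning adds at most $2\varepsilon$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sharp}}]
For (i), let $c+H$ be a symmetric coset attaining $\rho$, and let $D$ be
as in Theorem~\ref{thm:sutner}. Give weight $c$ to the vertices of $D$
and weight $0$ to the others, and then add to each weight an independent
uniform element of $H$. As $2c\in H$, every closed sum is uniformly
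distributed on $c+H$. The expected number of vertices with closed sum in
$R$ is thus $\rho|V(G)|$, and (i) follows.

For (ii), we use the deletion method. Let $\varepsilon\in(0,1)$, take
$\cL$ from Lemma~\ref{lem:mixing}, and put $\ell:=2\max\cL$. Choose an
integer $\lambda$ with $2\varepsilon^2\lambda\ge1+\ln q$. Let $N$ be
large, and set $I:=[N]$ and $M:=\lambda N$.

Perform $M$ independent trials. In each trial, first choose $L\in\cL$
uniformly, and then choose
\[
   i_1,\dots,i_{2L}\in I,\qquad u_1,\dots,u_L\in[4],\qquad
   \theta_1,\dots,\theta_L\in\{0,1\}
\]
uniformly and independently. For $\mathbf f=(f_i)_{i\in I}\in\Omega^I$,
the \emph{$\mathbf f$-value} of the trial is
\[
   \sum_{j=1}^Lf_{i_j}(u_j)+\sum_{j=1}^L\theta_jf_{i_{L+j}}(5).
\]
Fix $\mathbf f$, and let $\mu$ be the distribution of $f_i$ for a uniform
$i\in I$. Given $L$, the $\mathbf f$-value is distributed as $S_{\mu,L}$.
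By Lemma~\ref{lem:mixing}, it lies in $R$ with probability at most
$\rho+4\varepsilon$. By Hoeffding's inequality~\cite{Hoe}, the
probability that more than $(\rho+5\varepsilon)M$ trials have
$\mathbf f$-value in $R$ is at most $e^{-2\varepsilon^2M}$. There are
$q^N$ choices of $\mathbf f$. Hence, with probability at least
$1-e^{-N}$,
\begin{equation}\label{eq:uniform}
   \text{for every }\mathbf f\in\Omega^I,\text{ at most }
   (\rho+5\varepsilon)M\text{ trials have $\mathbf f$-value in }R.
\end{equation}

Call a trial \emph{defective} if it repeats an index or shares two
distinct indices with another trial. The expected number of defective
trials is at most
\[
   M\Bigl(\frac{\ell^2}{N}+\frac{M\ell^4}{N^2}\Bigr)
   =\lambda\ell^2+\lambda^2\ell^4=:B,
\]
which does not depend on $N$. By Markov's inequality, there are at most
$2B$ defective trials with probability at least $1/2$. Fix an outcome for
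which this and~\eqref{eq:uniform} both hold.

Each nondefective trial defines a map $e$ by $e(i_j):=u_j$ for all
$j\in[L]$, and $e(i_{L+j}):=5$ for those $j\in[L]$ with $\theta_j=1$.
This is a test for the template~\eqref{eq:template}, because
$L\equiv1\pmod k$. The domains of these tests have at least two elements,
and any two share at most one. So the tests are distinct and form a
linear set $\cE$. The graph $G:=G(A,\cE)$ has vertex set $\cE$, and
$|\cE|\ge M-2B$.

Let $d$ be any $\Gamma$-weighting of $G$, and put
$\mathbf f:=(Ad_i)_{i\in I}\in\Omega^I$. By Lemma~\ref{lem:sums}, the
closed sum at a test is the $\mathbf f$-value of its trial.
By~\eqref{eq:uniform}, the number of vertices with closed sum in $R$ is
at most
\[
   (\rho+5\varepsilon)M\le(\rho+6\varepsilon)|V(G)|,
\]
provided that $N$ is large enough. Since $\varepsilon$ was arbitrary,
this proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

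Our counterexamples are large, and we have not tried to minimize their
order. For $z=2$, however, there is a small counterexample for every odd
$k\ge3$, prime or not. Take $(k+1)/2$ cycles of length four that share a
vertex $v$ and are otherwise disjoint, and suppose that $x$ is the
indicator function of a non-$2$ (mod $k$) dominating set. At a vertex of
degree two, the closed sum over the integers must be $1$ or $3$. So on
each cycle $vabc$,
\[
   x(v)+x(a)+x(b)\equiv x(a)+x(b)+x(c)\equiv x(b)+x(c)+x(v)\equiv1\pmod2,
\]
which gives $x(a)=x(c)=x(v)$. The closed sum at $v$ is then $0$ or $k+2$,
and neither is allowed.

The question of Caro and Jacobson is now answered whenever $k$ is prime,
$z\le2$, or $k$ and $z$ are both even. In all these cases, non-$z$
(mod $k$) dominating sets exist in every graph exactly when $k$ and $z$
are both even. We have not decided the remaining cases, in which $k$ is
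composite and $z\ge3$; the first is $k=4$, $z=3$. The proof of
Theorem~\ref{thm:prime} does not extend to them as it stands, since a
coset of a nonzero subgroup of $\Z_k$ may avoid $z$.

\begin{thebibliography}{9}

\bibitem{Car}
Y.~Caro, Simple proofs to three parity theorems,
\emph{Ars Combin.} \textbf{42} (1996), 175--180.

\bibitem{CJ}
Y.~Caro and M.~S. Jacobson, On non-$z$ (mod $k$) dominating sets,
\emph{Discuss. Math. Graph Theory} \textbf{23} (2003), 189--199.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, On chromatic number of graphs and
set-systems, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966),
61--99.

\bibitem{Hoe}
W.~Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Lov}
L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, 2nd ed.,
AMS Chelsea Publishing, Providence, RI, 2007.

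\bibitem{Sut}
K.~Sutner, Linear cellular automata and the Garden-of-Eden,
\emph{Math. Intelligencer} \textbf{11}(2) (1989), 49--53.

\bibitem{Yus}
R.~Yuster, Nowhere $0 \bmod p$ dominating sets in multigraphs,
\url{https://math.haifa.ac.il/raphy/papers/nomodk.pdf}.

\end{thebibliography}

\end{document}
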